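\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\gr}{\mathfrak s}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\tM}{\tilde M}
\newcommand{\tV}{\tilde V}

\title[The Godbillon--Vey index formula]{A short proof of the Godbillon--Vey index formula on foliated bundles with boundary}
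\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Atiyah--Patodi--Singer formula of Moriyoshi and Piazza for the Godbillon--Vey index of a longitudinal Dirac operator $D$. We represent the index class by an explicit projection built from $w(D+w^2\gr)^{-1}w$, where $w$ is a cut-off function and $\gr$ is the grading. Deforming $w$ to a constant turns this projection into the graph projection. The formula then follows from the fundamental theorem of calculus and the local index theorem. The proof needs no $b$-calculus, Schatten ideals, relative $K$-theory or excision, and it works in every even degree greater than the dimension of the leaves.
\end{abstract}

\maketitle

\section{Introduction}

Higher index theory for foliations \cite{Co3} computes the pairing between the index class of a longitudinal Dirac operator $D$ and cyclic cocycles. On a foliated circle bundle $X_0=\tM\times_\Gamma S^1$, with leaves of dimension $2n$, the basic example is the Godbillon--Vey index, which makes sense without an invariant transverse measure. For closed $M$ it was computed by Connes \cite{Co2} and, through the graph projection, by Moriyoshi and Natsume \cite{MN}; see \cite{MR,AAS} for approaches to the Godbillon--Vey invariant through $KK$-theory.

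If $M$ has a boundary, the higher index theorem of Leichtnam and Piazza \cite{LP} requires $\Gamma$ to have polynomial growth. For arbitrary $\Gamma$ and an invertible boundary family, Moriyoshi and Piazza obtained the formula
\begin{equation}\label{eq:intro}
\Ind_{GV}(D)=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}.
\end{equation}
It was announced in \cite{MP1} and proved in \cite{MP2}. Their proof constructs an absolute and a relative index class and identifies them by excision. It then extends a relative cyclic cocycle, of degree $2p>4n^2(2n+1)-2$, to an exact sequence of Banach algebras defined by Schatten conditions. The same strategy is applied to Galois coverings in \cite{GMP}. We know of no other proof of \eqref{eq:intro}.

\medskip
{\it Our purpose is to give a short, self-contained proof of the main theorem of \cite{MP1}, under the same hypotheses and for every $p>n$.}

\medskip
The argument has three ingredients. Let $\gr$ be the grading and $e_1=(1-\gr)/2$.
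\begin{itemize}
\item \emph{A path of projections.} Attach a cylindrical end to $X_0$ and consider
\[
P=e_1+w\,(D+w^2\gr)^{-1}w .
\]
If $w$ is a cut-off function, then $P-e_1$ vanishes far out on the end and $P$ represents the index class. If $w$ is constant, then $P$ is the graph projection of a multiple of $D$. Interpolating between the two replaces both the parametrix on the end and the excision theorem.
\item \emph{Smooth cut-offs.} We differentiate a cut-off version of the Godbillon--Vey cocycle along this path, and remove the cut-off afterwards. The regularized cochain therefore never has to be estimated, and Sobolev's lemma is enough for the cochains that remain.
\item \emph{A Laplace transform.} On the graph projection the cut-off cochain is the Laplace transform of a heat supertrace. Its limit is given by the local index theorem for families of closed manifolds.
\end{itemize}
We take the definitions of the cochains from \cite{MN,MP1}, but use no result of \cite{MN,MP1,MP2}. One sign in \cite{MP1} has to be corrected; see Remark \ref{rem:sign}.

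Several of the ideas have precedents. The variation formula of Lemma \ref{lem:var} is the one underlying the relative pairings of \cite{LMP,MP1}. Restoring invertibility by a compactly supported potential is familiar from Callias-type index theory \cite{Bu}, and operators $D+m\gr$ with variable mass $m$ are related to the numerical Atiyah--Patodi--Singer index in \cite{FFMOYY}. Treating the transverse derivative as a linear functional is the idea behind Connes' $n$-traces \cite{Co2}, and conjugation by exponential weights goes back to \cite{CT}. The link between graph projections and superconnections is due to Quillen \cite{Qu}. The auxiliary family in Section \ref{sec:theorem} is a local version of Lusztig's \cite{Lu}.

\section{Geometry of foliated bundles}

\subsection{Dirac operators and cylindrical ends}
Let $M$ be a compact oriented Riemannian manifold with boundary, of dimension $2n$, and let $\tM$ be a Galois $\Gamma$-cover. Let $\Gamma$ act on $S^1$ by orientation-preserving diffeomorphisms, and put $X_0=\tM\times_\Gamma S^1$. Let $E\to\tM\times S^1$ be an equivariant hermitian vertical Clifford module with grading $\gr$ and a Clifford connection. It defines an equivariant family of Dirac operators $D=(D_\theta)_{\theta\in S^1}$. With the conventions of \cite{BGV}, we have $[D,f]=c(df)$, and the Atiyah--Singer form is the leafwise form
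\[
\AS=\sum_j(2\pi i)^{-j}\,[\widehat A\wedge\ch(E/S)]_{2j}.
\]
The orientation of $M$ serves only to write densities as forms.

All structures are of product type near the boundary. Attaching $(-\infty,0]\times\pa M$ gives manifolds $V$, $\tV$ and the foliated bundle $(X,\F)$, with $X=\tV\times_\Gamma S^1$. By \emph{the cylinder} we mean $\RR\times\pa X_0$, with its Dirac family $D^{\cyl}$. As in \cite{MP1}, we make the following assumption on the boundary family $D^\pa$.

\medskip\noindent
{\bf Assumption.} For some $\epsilon>0$ and all $\theta\in S^1$,
\begin{equation}\label{eq:gap}
\operatorname{spec}_{L^2}(D^\pa_\theta)\cap(-\epsilon,\epsilon)=\emptyset .
\end{equation}
It follows that $(D^{\cyl})^2\ge\epsilon^2$.

\medskip
Extend the cylindrical coordinate $s$ to a smooth function on $V$ which is positive inside $M$, and put $X_L=\{s\ge-L\}$. Fix a smooth nondecreasing function $\chi$ on $\RR$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(s)+\chi(-s)=1$. For $L\ge1$ set $\chi_L=\chi(s+L)$, and let $\zeta=1-\chi_1$. Thus $\chi_L=1$ on $X_{L-1}$, and $\zeta$ is supported in the end.

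\subsection{Small algebras}
An \emph{operator} will always be a family of operators on the fibres $\tV\times\{\theta\}$, and operator norms include a supremum over $\theta$. Let $J_c$ be the algebra of smooth $\Gamma$-invariant kernels $a(x,y,\theta)$ with $\Gamma$-compact support. Its norm closure is $C^*(X,\F)$. Let $B_c$ be the algebra of smooth $\RR\times\Gamma$-invariant kernels on the cylinder with $\RR\times\Gamma$-compact support. Then
\[
A_c=J_c+\zeta B_c\zeta
\]
is an algebra, and $\pi(k+\zeta\ell\zeta)=\ell$ is a homomorphism onto $B_c$ with kernel $J_c$. We write $\Psi^{-1}$ for the analogue of $A_c$, or of $B_c$, made of pseudodifferential operators of order $-1$.

\subsection{The modular function}
Choose a smooth function $\phi$ on $\tV\times S^1$, independent of $s$ on the end, such that $e^\phi d\theta$ is $\Gamma$-invariant. Put $\dot\phi=\pa_\theta\phi$ and
\[
\delta_1a=[\dot\phi,a],\qquad\delta_2a=[\phi,a].
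\]
An element of $\Gamma$ changes $\phi$ by a function of $\theta$ alone. Hence the functions
\begin{equation}\label{eq:inv}
\phi(x,\theta)-\phi(y,\theta),\qquad e^{-\phi(x,\theta)}\bigl(\dot\phi(x,\theta)-\dot\phi(y,\theta)\bigr)
\end{equation}
are $\Gamma$-invariant. So $\delta_2$ preserves $A_c$, and $\delta_1$ maps $A_c$ to the bimodule $e^\phi A_c$. For $m\in e^\phi J_c$ the density $\tr m(x,x,\theta)\,dx\,d\theta$ descends to $X$, and we set
\[
\omega(m)=\int_X\tr m(x,x,\theta)\,dx\,d\theta .
\]
Fubini's theorem on $(\tV\times\tV\times S^1)/\Gamma$ gives
\begin{equation}\label{eq:trace}
\omega(ma)=\omega(am)\qquad(m\in e^\phi A_c,\ a\in A_c),
\end{equation}
provided one of the two kernels has $\Gamma$-compact support. Also, $\omega$ vanishes on commutators with functions, because their kernels vanish on the diagonal.

The invariant form $\beta=d\phi-\dot\phi\,d\theta$ satisfies $d(e^\phi d\theta)=\beta\wedge e^\phi d\theta$, so $\beta\wedge d\beta$ represents the Godbillon--Vey class. The normalization that matches the cocycle below is
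\[
\omega_{GV}=\frac1{4\pi i}\,\beta\wedge d\beta=\frac1{4\pi i}\,d\dot\phi\wedge d\phi\wedge d\theta .
\]

\section{Cut-off cochains and the eta cocycle: the algebraic theory}

\subsection{The cocycles}
The Godbillon--Vey cocycle on $J_c$ and the eta cocycle on $B_c$ are
\begin{align*}
\tau_{GV}(a_0,a_1,a_2)&=\frac1{2!}\sum_{\gamma\in\mathfrak S_2}\sign(\gamma)\,\omega(a_0\,\delta_{\gamma(1)}a_1\,\delta_{\gamma(2)}a_2),\\
\sigma_{GV}(a_0,\dots,a_3)&=\frac1{3!}\sum_{\gamma\in\mathfrak S_3}\sign(\gamma)\,\omega(a_0\,\delta_{\gamma(1)}a_1\,\delta_{\gamma(2)}a_2\,\delta_{\gamma(3)}a_3),
\end{align*}
where $\delta_3=[1-\chi,\cdot\,]$. In \cite{MP1} the characteristic function of $\{s\le0\}$ is used in place of $1-\chi$. This gives the same cochain, since $1-\chi$ is an average of translates of that function and the kernels are translation invariant.

Let $S$ be the periodicity operator on cyclic cochains, normalized so that the pairing $\frac1{p!}\mu(e,\dots,e)$ of a cyclic $2p$-cocycle $\mu$ with an idempotent $e$ is $S$-invariant. We recall three facts from \cite[Part II, \S1]{Co1}.
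\begin{itemize}
\item[(S1)] $S\mu$ is a universal linear combination of cochains obtained from $\mu$ by multiplying cyclically adjacent arguments.
\item[(S2)] $bS\mu=\frac{k+1}{k+3}\,Sb\mu$ for every cyclic $k$-cochain $\mu$.
\item[(S3)] Let $\mu=\int a_0\,da_1\cdots da_k$ be the character of a cycle, that is, of a differential graded algebra with a closed graded trace. Then $S^q\mu$ is the character of its product with the cycle generated by an idempotent $e$ with $\int e(de)^{2q}=q!$. Explicitly, $S^q\mu$ is $q!$ times the sum of the terms obtained from $\int a_0\,da_1\cdots da_{k+2q}$ by erasing $d$ in $q$ disjoint pairs of consecutive factors.
\end{itemize}
Following \cite{MP1}, put
\[
\tau_{2p}=S^{p-1}\tau_{GV},\qquad\sigma_{2p+1}=\tfrac3{2p+1}\,S^{p-1}\sigma_{GV}.
\]

\subsection{Cut-off cochains}
We define three cyclic cochains on $A_c$.
\begin{itemize}
\item To obtain $\hat\tau^L_{2p}$, replace $\omega$ by $\omega(\chi_L\,\cdot)$ in the explicit formula (S3) for $\tau_{2p}$, and average over cyclic permutations.
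\item Set $\tau^L_{2p}=S^{p-1}\hat\tau^L_2$.
\item Define $\sigma^L_{2p+1}$ by the same formula as $\sigma_{2p+1}$, with $\delta_3=[1-\chi_L,\cdot\,]$.
\end{itemize}
The first two agree with $\tau_{2p}$ on kernels supported in $X_{L-1}$. For fixed arguments and large $L$ we have $\sigma^L_{2p+1}=\pi^*\sigma_{2p+1}$, and $\tau^L_{2p}$ is an affine function of $L$. The regularized cochain $\tau^r_{2p}$ of \cite{MP1} is the constant term of this function, that is, the finite part of $\tau^L_{2p}$ as $L\to\infty$. The variant $\hat\tau^L_{2p}$ will be more convenient for the local computation.

\begin{proposition}\label{prop:stokes}
We have $b\hat\tau^L_{2p}=b\tau^L_{2p}=\sigma^L_{2p+1}$.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be Grassmann variables which commute with all operators. Let $\Omega$ consist of the sums $\sum_I\xi_Ia_I$, where $a_I\in A_c$ if $1\notin I$, $a_I\in e^\phi A_c$ if $1\in I$, and $a_I$ has $\Gamma$-compact support if $3\in I$. Put
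\[
d=\xi_1\delta_1+\xi_2\delta_2,\qquad\vartheta=\xi_3\chi_L,\qquad\int\sum_I\xi_Ia_I=\omega(a_{123}).
\]
Then $\vartheta$ is a closed multiplier, and $\Omega$ is a cycle both for $d$ and for $d+\xi_3\delta_3=d-[\vartheta,\cdot\,]$. Pass to the product cycle of (S3) with $q=p-1$, keeping the same notation. Let $k=2p$, let $\psi(a_0,\dots,a_k)=\int\vartheta a_0\,da_1\cdots da_k$, and let $N$ be the signed sum over cyclic permutations. Since $\int$ selects the terms containing $\xi_3$ exactly once,
\begin{align}
2(k+1)\,\hat\tau^L_{2p}&=N\psi,\notag\\
2(k+1)\,\sigma^L_{2p+1}&=-\sum_{j=1}^{k+1}\int a_0\,da_1\cdots[\vartheta,a_j]\cdots da_{k+1}.\label{eq:sigmaL}
\end{align}
Recall that $bN=Nb'$, where $b'$ is $b$ without its last term. The Leibniz rule gives $b'\psi=\int\vartheta a_0\,da_1\cdots da_k\,a_{k+1}$. Rotating each term under the trace, we get
\begin{align*}
bN\psi={}&\int a_0\,da_1\cdots da_k\,a_{k+1}\vartheta-\int a_0\,\vartheta a_1\,da_2\cdots da_{k+1}\\
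&+\sum_{j=2}^{k+1}(-1)^j\int da_0\cdots da_{j-2}\,(a_{j-1}\vartheta a_j)\,da_{j+1}\cdots da_{k+1}.
\end{align*}
As the trace is closed, the $j$th term of the sum, with its sign, equals
\[
\int a_0\,da_1\cdots da_{j-2}\,(a_{j-1}\vartheta\,da_j-da_{j-1}\,\vartheta a_j)\,da_{j+1}\cdots da_{k+1}.
\]
These terms and the first two add up to \eqref{eq:sigmaL}. This proves the claim for $\hat\tau^L_{2p}$. The claim for $\tau^L_{2p}$ follows from the case $p=1$ and (S2).
\end{proof}

\subsection{Variation along a path}
Adjoin $1$ and $\gr$ to our algebras, and extend each cochain by ignoring these components of its arguments. In all our cochains a factor $\gr$ can be moved from the end of one argument to the beginning of the next. The extension therefore commutes with $b$. We abbreviate $\mu(a,\dots,a)$ to $\mu(a)$, so that $\mu(P)=\mu(P-e_1)$.

\begin{lemma}\label{lem:var}
Let $\mu$ be a bounded cyclic $2p$-cochain on a Banach algebra, and let $P_v$ be a $C^1$ path of idempotents. Then
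\[
\frac d{dv}\mu(P_v)=(2p+1)\,b\mu([\dot P_v,P_v],P_v,\dots,P_v).
\]
\end{lemma}

\begin{proof}
Put $h=[\dot P,P]$. Since $P\dot PP=0$, we have $[h,P]=\dot P$. The middle terms of $b\mu(h,P,\dots,P)$ cancel in pairs, leaving $\mu(\dot P,P,\dots,P)$. Now use cyclicity.
\end{proof}

\section{Smooth subalgebras}

\subsection{The norm}
Fix $p>n$, choose a real number $r\in(n,p)$ and put $\alpha=r/p<1$. Let $\kappa>0$ be a constant, to be fixed in Lemma \ref{lem:resolvent}. The fibres have bounded geometry, and we use their Sobolev spaces $H^j$ and the uniform pseudodifferential calculus \cite{Ko}. Set
\[
|a|=\sup\bigl\{\|e^{\lambda s}ae^{-\lambda s}\|_{H^j\to H^{j+\alpha}}:\ |\lambda|\le\kappa,\ -r\le j\le r-\alpha\bigr\}.
\]
A product of $2p$ operators with $|a|<\infty$ maps $H^{-r}$ to $H^r$. By Sobolev's lemma it therefore has a bounded continuous kernel.

For $L\in\RR$ let $\varrho_L=\cosh\kappa(s+L)$, and for $k\in J_c$ put
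\[
\|k\|_\circ=\inf_L\|\varrho_Lk\varrho_L\|_{H^{-r}\to H^r}.
\]
The functions $e^{\pm\kappa(s+L)}/\varrho_L$ and their derivatives are bounded uniformly in $L$. Hence $\varrho_L^{\pm1}a\varrho_L^{\mp1}$ has norm at most $C|a|$ from $H^j$ to $H^{j+\alpha}$. Moreover $\int_V\varrho_L^{-2}\le C$. It follows that
\begin{equation}\label{eq:test}
|\omega(e^\phi k)|\le C\|k\|_\circ,\qquad\|ak\|_\circ+\|ka\|_\circ\le C|a|\,\|k\|_\circ .
\end{equation}

The derivation $\delta_1$ produces a factor $e^\phi$, and our resolvents need not be bounded on $e^\phi L^2$. We therefore measure $\delta_1a$ only as a functional:
\[
\|a\|_*=\sup\{|\omega(\delta_1(a)\,k)|:\ k\in J_c,\ \|k\|_\circ\le1\}.
\]
By \eqref{eq:test}, $\|a\|_*\le C|e^{-\phi}\delta_1a|$, which is finite for $a\in A_c$.

\begin{definition}
Let $\A$ be the completion of $A_c$ for the norm
\[
\|a\|_\A=|a|+|\delta_2a|+\|a\|_* .
\]
Let $\B$ be the completion of $B_c$ for the norm defined in the same way on the cylinder.
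\end{definition}

\begin{lemma}\label{lem:algebra}
$\A$ and $\B$ are Banach algebras of bounded operators containing $\Psi^{-1}$, and $\pi$ extends to a bounded homomorphism $\A\to\B$. The grading $\gr$ and the functions $\chi_L$ are bounded multipliers of $\A$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $\omega(\delta_1(aa')k)=\omega(\delta_1(a)\,a'k)+\omega(\delta_1(a')\,ka)$. Together with \eqref{eq:test}, this shows that the product is bounded. The assertion on multipliers follows in the same way. To see that $\pi$ is bounded, translate a compactly supported test section, or a test kernel $k$, far out along the end, where $a$ and $\pi(a)$ coincide.

Suppose that $(a_i)$ is a Cauchy sequence in $A_c$ with $|a_i|\to0$. Then $\delta_2a_i\to0$ as distributions, and $\omega(\delta_1(a_i)k)=-\omega(\delta_1(k)a_i)\to0$ for each $k\in J_c$. So $\|a_i\|_\A\to0$, and elements of $\A$ are determined by their underlying operators.

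Finally let $a\in\Psi^{-1}$. Truncating its symbol gives a sequence in $A_c$, with uniformly controlled supports, which converges to $a$ in the symbol topology of order $-\alpha$. Multiplication of kernels by the functions \eqref{eq:inv}, or by $e^{\lambda(s(x)-s(y))}$, is continuous in this topology. Hence the sequence is Cauchy for $|a|+|\delta_2a|+|e^{-\phi}\delta_1a|$, and $a\in\A$. The same arguments apply to $\B$.
\end{proof}

\subsection{Extended cochains}

\begin{proposition}\label{prop:extend}
The cochains $\hat\tau^L_{2p}$, $\tau^L_{2p}$ and $\sigma^L_{2p+1}$ extend continuously to $\A$, and $\sigma_{2p+1}$ extends continuously to $\B$. The norm of $\sigma^L_{2p+1}$ is bounded uniformly in $L$, and $\sigma^L_{2p+1}\to\pi^*\sigma_{2p+1}$ pointwise on $\A$.
\end{proposition}

\begin{proof}
By (S1), the Leibniz rule and \eqref{eq:trace}, each cochain is a linear combination of terms $\omega(\delta_1(a_i)\,k)$. Here $k$ is a product of the other arguments, of which there are at least $2p$. One of them carries $\delta_2$, and either a factor $\chi_L$ is inserted or another one carries $\delta_3$. It suffices to bound $\|k\|_\circ$.

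In $\varrho_Lk\varrho_L$, move the two weights inwards, conjugating each factor, until they reach $\chi_L$ or $[\chi_L,a]$. The function $\varrho_L^2\chi_L$ has compact support on $V$, which settles the first case. In the second case write
\[
[\chi_L,a]=\chi_La(1-\chi_L)-(1-\chi_L)a\chi_L .
\]
The functions $\varrho_L\chi_Le^{-\kappa(s+L)}$ and $\varrho_L(1-\chi_L)e^{\kappa(s+L)}$ and their derivatives are bounded uniformly in $L$. So $\varrho_L[\chi_L,a]\varrho_L$ has norm at most $C|a|$ from $H^j$ to $H^{j+\alpha}$, with $C$ independent of $L$. This estimate also holds on the cylinder. The convergence holds on $A_c$, and hence on $\A$ by the uniform bound.
\end{proof}

By continuity, Proposition \ref{prop:stokes} holds on $\A$.

\subsection{The pairing with $K$-theory}

\begin{lemma}\label{lem:radius}
The spectral radius of $a\in\A$ is at most
\[
\nu(a)=\sup_{|\lambda|\le\kappa}\|e^{\lambda s}ae^{-\lambda s}\|_{L^2\to L^2}.
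\]
\end{lemma}

\begin{proof}
Let $\nu>\nu(a)$. The operator $e^{\lambda s}a^pe^{-\lambda s}$ maps $H^{-r}$ to $L^2$ and $L^2$ to $H^r$. Writing $a^m=a^pa^{m-2p}a^p$ gives $|a^m|\le C\nu^m$. The Leibniz rule and \eqref{eq:test} then give $|\delta_2(a^m)|+\|a^m\|_*\le Cm\nu^m$.
\end{proof}

Let $\J_L=\{a\in\A:a=1_{X_L}a\,1_{X_L}\}$, a closed subalgebra of $\A$, and let $\J=\bigcup_L\J_L$. An element of $\J_L$ is a limit of elements $\chi_{L+1}a_i\chi_{L+1}$ of $J_c$. Hence $J_c\subset\J\subset C^*(X,\F)$, and $\tau_{2p}$ extends to a cyclic cocycle on $\J$ with
\begin{equation}\label{eq:agree}
\tau_{2p}=\tau^{L'}_{2p}=\hat\tau^{L'}_{2p}\quad\text{on }\J_L\qquad(L'\ge L+3).
\end{equation}

\begin{proposition}\label{prop:pairing}
We have $K_0(\J)\cong K_0(C^*(X,\F))$, so $\tau_{2p}$ defines a homomorphism $K_0(C^*(X,\F))\to\CC$. The same homomorphism results from any extension of some $\tau_{2q}$, $q\le p$, to a bounded cyclic cocycle on a Banach algebra which contains $J_c$ and is continuously included and holomorphically closed in $C^*(X,\F)$.
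\end{proposition}

\begin{proof}
The weights $e^{\pm\kappa s}$ are bounded on $X_L$. Applying Lemma \ref{lem:radius} to the powers of $a\in\J_L$, we see that its spectral radius is at most its $C^*$-norm. If $1+a$ is invertible in the unitized norm closure of $\J_L$, an approximate inverse and a Neumann series therefore give an inverse in $1+\J_L$. The same holds for matrices. By the density theorem \cite[III, Appendix C]{Co3}, $\J_L$ and its closure have the same $K$-theory. Taking the direct limit over $L$ gives the first assertion.

Up to a scalar idempotent, every class is represented by $f(a)$. Here $a$ is a matrix over the unitization of $J_c$, with spectrum in two small discs about $0$ and $1$, and $f$ equals $0$ and $1$ on these discs. By Runge's theorem, $f$ is a uniform limit of polynomials $f_i$. Then $f_i(a)\to f(a)$ in each of the algebras in question. Since the pairing is $S$-invariant, it always equals $\lim_i\frac1{p!}\tau_{2p}(f_i(a))$, which involves only $J_c$.
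\end{proof}

In particular the homomorphism does not depend on $p$, $r$ or $\kappa$, and it is the one used in \cite{MP1}.

\section{The index class}

\subsection{Adding a mass}
Let $w=\chi_3$, so that $w=1$ on the support of $1-\zeta$. For $v\ge0$ define
\[
w_v=\begin{cases}v+(1-v)w&(v\le1),\\ v&(v\ge1),\end{cases}
\qquad\quad T_v=D+w_v^2\,\gr .
\]
The operator $T_v$ is self-adjoint, and it equals $D^{\cyl}+v^2\gr$ outside $X_4$.

\begin{lemma}\label{lem:gap}
There is $\epsilon_0\in(0,1]$ with $T_v^2\ge\epsilon_0^2$ for all $v\ge0$.
\end{lemma}

\begin{proof}
For $v\ge1$ we have $T_v^2=D^2+v^4$. Let $v\le1$ and $x\in H^1$. Since $\gr D$ is skew-adjoint,
\[
\|w_vx\|^2=\operatorname{Re}\langle\gr T_vx,x\rangle\le\|T_vx\|\,\|x\| .
\]
Clearly $\|(1-\zeta)x\|\le\|w_vx\|$, while \eqref{eq:gap} gives
\[
\epsilon\|\zeta x\|\le\|D\zeta x\|\le\|Dx\|+\|c(d\zeta)x\|\le\|T_vx\|+C\|w_vx\| .
\]
Thus $\|x\|\le C\|T_vx\|+C\|T_vx\|^{1/2}\|x\|^{1/2}$, which proves the claim.
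\end{proof}

\begin{lemma}\label{lem:resolvent}
If $\kappa$ is small enough, then $v\mapsto T_v^{-1}$ is a continuous, piecewise $C^1$ map $[0,\infty)\to\A$, and $\pi(T_v^{-1})=(D^{\cyl}+v^2\gr)^{-1}$.
\end{lemma}

\begin{proof}
Write $T=T_v$. Choose a function $g$ with $\hat g\in C_c^\infty(\RR)$, $g(0)=1$ and $|g|\le\frac12$ outside $(-\epsilon_0,\epsilon_0)$. The function $f(x)=(1-g(x))/x$ also has compactly supported Fourier transform. By finite propagation speed and ellipticity \cite{Ro}, we have $g(T)\in A_c$ and $f(T)A_c\subset A_c$. Let $Q\in\Psi^{-1}$ be a symbolic parametrix, so that $1-TQ\in A_c$. Then
\[
f(T)=(1-g(T))Q+f(T)(1-TQ)\in\Psi^{-1}.
\]
Finite propagation also shows that $\pi$ maps $f(T)$ and $g(T)$ to the same functions of $D^{\cyl}+v^2\gr$.

Since $e^{\lambda s}Te^{-\lambda s}=T-\lambda c(ds)$, Duhamel's expansion of the wave group gives
\[
\nu(g(T))\le\frac12+\frac1{2\pi}\int|\hat g(t)|\,(e^{C\kappa|t|}-1)\,dt ,
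\]
with $C$ independent of $v$. Fix $\kappa$ so that the right side is at most $\frac34$. By Lemma \ref{lem:radius}, the series
\begin{equation}\label{eq:series}
T^{-1}=f(T)\sum_{m\ge0}g(T)^m
\end{equation}
converges in $\A$, and we can apply $\pi$ term by term. Regularity in $v$ follows from the resolvent identity, because the multiplier $w_v^2\gr$ is piecewise polynomial in $v$.
\end{proof}

\subsection{The path of projections}
Put
\[
R_v=w_vT_v^{-1}w_v\in\A,\qquad P_v=e_1+R_v .
\]
From $\gr T_v+T_v\gr=2w_v^2$ we get $\gr R_v+R_v\gr=2R_v^2$. This says that $(2R_v-\gr)^2=1$, so $P_v$ is a projection.

The graph projection of $tD^+$ is $e_{tD}=e_1+\hat e_{tD}$, where $\hat e_{tD}=(tD+\gr)^{-1}$. Write $p_t=e_{tD^{\cyl}}$. With $t=v^{-2}$ we have
\begin{equation}\label{eq:path}
R_0\in\J,\qquad P_v=e_{tD}\quad(v\ge1),\qquad\pi(P_v)=p_t\quad(v>0).
\end{equation}

Recall that $C^*(X,\F)$ is the algebra of compact operators on the Hilbert $C(S^1)\rtimes_r\Gamma$-module $\E=\E_+\oplus\E_-$ of sections of $E$. Let $\E^1$ be the domain of the regular self-adjoint operator $D$ on $\E$. The class $\Ind(D)\in K_0(C^*(X,\F))$ is the Fredholm index of $D^+:\E^1_+\to\E_-$, in the sense of Hilbert modules \cite[Chapter 17]{WO}. The Connes--Skandalis projector used in \cite{MP1} is the usual formula for this index in terms of a parametrix.

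\begin{proposition}\label{prop:index}
The operator $D^+$ is Fredholm, and $\Ind(D)=[P_0]-[e_1]$.
\end{proposition}

\begin{proof}
Write $T=T_0$ and $P=P_0$. By \eqref{eq:series}, $T:\E^1\to\E$ is invertible. As $P-e_1$ is compact, $e_1:P\E\to\E_-$ is Fredholm with index $[P]-[e_1]$. Consider
\[
F:\E^1_+\oplus\E_-\to\E_-,\qquad F(x,y)=D^+x-wy .
\]
If $(x,x')=T^{-1}(0,z)$, then $F(x,wx')=z$. So $F$ has an adjointable right inverse, and its domain splits as $\ker F\oplus\E_-$.

We claim that $\iota(x,y)=(wx,y)$ is an isomorphism of $\ker F$ onto $P\E$. For $(x,y)\in\ker F$ we have $T(x,0)=w\,\iota(x,y)$. Hence $P\iota=\iota$, and $z\mapsto((T^{-1}wz)_+,z_-)$ is a left inverse of $\iota$. Conversely, let $z\in\E$ and $(x,x')=T^{-1}wz$. Then $D^+x=w(z_-+wx')$ and $Pz=\iota(x,z_-+wx')$. This proves the claim.

Now consider the operator $(x,y)\mapsto(F(x,y),y)$. It is $D^+\oplus1$ followed by an invertible operator. With respect to the splitting of its domain it is also triangular, with diagonal entries $1$ and $e_1\iota:\ker F\to\E_-$. Therefore $D^+$ is Fredholm and has the same index as $e_1:P\E\to\E_-$.
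\end{proof}

\begin{definition}
The Godbillon--Vey index is $\Ind_{GV}(D)=\langle\Ind(D),[\tau_{2p}]\rangle$.
\end{definition}

By Proposition \ref{prop:index}, $\Ind_{GV}(D)=\frac1{p!}\tau_{2p}(R_0)$.

\section{The index theorem}\label{sec:theorem}

\subsection{The relative pairing}
Set
\[
\eta(t)=\frac{2p+1}{p!}\,\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t).
\]
The relative index class $\Ind(D,D^\pa)$ of \cite{MP1} is given by the triple $(e_D,e_1,(p_t)_{t\ge1})$. Its pairing with the relative cocycle is by definition the number
\begin{equation}\label{eq:relative}
\langle\Ind(D,D^\pa),[(\tau^r_{2p},\sigma_{2p+1})]\rangle=\frac1{p!}\,\tau^r_{2p}(\hat e_D)+\int_1^\infty\eta(t)\,dt ,
\end{equation}
where $\tau^r_{2p}$ is, as before, the finite part of $\tau^L_{2p}$.

\begin{proposition}\label{prop:relative}
Let $0<u\le1$. As $L\to\infty$, the numbers $\tau^L_{2p}(\hat e_{uD})$ and $\hat\tau^L_{2p}(\hat e_{uD})$ converge to a common limit, which is therefore $\tau^r_{2p}(\hat e_{uD})$. Moreover
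\[
\Ind_{GV}(D)=\frac1{p!}\,\tau^r_{2p}(\hat e_{uD})+\int_u^\infty\eta(t)\,dt ,
\]
and the integral converges absolutely.
\end{proposition}

\begin{proof}
Let $\mu$ be either $\tau^L_{2p}$ or $\hat\tau^L_{2p}$, with $L$ large. By \eqref{eq:agree}, $\mu(P_0)=p!\,\Ind_{GV}(D)$. Lemma \ref{lem:var}, Proposition \ref{prop:stokes} and \eqref{eq:path} give
\[
\mu(\hat e_{uD})-p!\,\Ind_{GV}(D)=(2p+1)\int_0^{u^{-1/2}}\sigma^L_{2p+1}([\dot P_v,P_v],P_v,\dots,P_v)\,dv .
\]
By Proposition \ref{prop:extend} the integrand is bounded uniformly in $v$ and $L$. It converges to the same expression with $\pi^*\sigma_{2p+1}$ in place of $\sigma^L_{2p+1}$. After the substitution $t=v^{-2}$, the limit of the right side is $-p!\int_u^\infty\eta(t)\,dt$.
\end{proof}

\subsection{The local term}
We use the following standard properties of a generalized Laplacian $H$ with $C^\infty$-bounded coefficients on a $2n$-manifold of bounded geometry; see \cite[Chapter 2]{BGV} and \cite{Ko}. The constants depend only on the bounds for the data.
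\begin{itemize}
\item[(H1)] We have $\|e^{-tH}\|\le e^{Ct}$, and the heat kernel is bounded by $Ct^{-n}e^{Ct}$.
\item[(H2)] As $t\to0$ there is a uniform expansion $e^{-tH}(x,x)\sim\sum_{j\ge0}t^{j-n}a_j(x)$, where $a_j(x)$ depends only on the germ of $H$ at $x$.
\item[(H3)] If two such operators agree on the ball of radius $\ell\ge1$ about $x$, then their heat kernels at $(x,x)$ differ by at most $Ce^{Ct-\ell^2/(Ct)}$.
\end{itemize}
We also use Bismut's local index theorem \cite{Bi}, \cite[Chapter 10]{BGV}. For a family of Dirac operators on closed $2n$-manifolds with rescaled Bismut superconnection $\mathbb A_t$, it says that the pointwise supertrace of $e^{-\mathbb A_t^2}$ converges, as $t\to0$, to the part of top vertical degree of $(2\pi i)^{-n}\widehat A\wedge\ch(E/S)$.

\begin{proposition}\label{prop:local}
We have $\displaystyle\lim_{u\downarrow0}\frac1{p!}\,\tau^r_{2p}(\hat e_{uD})=\int_{X_0}\AS\wedge\omega_{GV}$.
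\end{proposition}

\begin{proof}
Put $R=\hat e_{uD}$ and $G=R^2=(1+u^2D^2)^{-1}$.

\smallskip
\emph{Step 1: the explicit formula applies to $R$.} Consider the series \eqref{eq:series} for $T=uD+\gr$. Conjugation by $e^{\lambda s-\phi}$ changes this operator by $O(u)$, because the leafwise differential of $\phi$ is bounded. So $\nu(e^{-\phi}g(T)e^\phi)<1$ for small $u$. The proofs of Lemmas \ref{lem:algebra} and \ref{lem:radius} then show that $R$ is a limit of elements of $A_c$ for the stronger norm
\[
|a|+|\delta_2a|+|e^{-\phi}ae^\phi|+|e^{-\phi}\delta_2(a)e^\phi|+|e^{-\phi}\delta_1a| .
\]
Each product in the formula defining $\hat\tau^L_{2p}$, multiplied by $e^{-\phi}$, is continuous for this norm as an operator $H^{-r}\to H^r$. Hence $\hat\tau^L_{2p}(R)$ is given by that formula. Since $T$ is invertible on $e^\phi L^2$ as well as on $L^2$, we also have $dR=-uR\,(dD)\,R$, where
\[
dD=\xi_1\delta_1D+\xi_2\delta_2D=-\xi_1c(d\dot\phi)-\xi_2c(d\phi).
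\]

\smallskip
\emph{Step 2: reduction to a heat kernel.} Let $[\,\cdot\,]_{12}$ denote the coefficient of $\xi_1\xi_2$, and put $H=D^2+dD$. With sums over $i+j+k=p-1$, formula (S3) gives
\begin{align*}
\frac1{p!}\,\hat\tau^L_{2p}(R)&=\frac1{2p}\sum\omega\bigl(\chi_L\,[R\,G^i\,dR\,G^j\,dR\,G^k]_{12}\bigr)\\
&=\frac{u^2}{2p}\sum\omega\bigl(\chi_L\,[G^{i+1}\,dD\,G^{j+1}\,dD\,G^{k+1}]_{12}\,(uD+\gr)\bigr)\\
&=\frac1{2pu^2}\,\omega\bigl(\chi_L\,\gr\,[(1+u^2H)^{-p}]_{12}\bigr).
\end{align*}
In the last step the term containing $uD$ drops out, because it is odd and so has pointwise trace zero. The remaining sum is identified by differentiating the finite Neumann series of $(z+u^2H)^{-1}$ at $z=1$, $p-1$ times.

The operator $H$ acts on $E\otimes\Lambda(\xi_1,\xi_2)$. Let $\Gamma$ act on $\xi_1$ as it does on $d\theta$, and give $e^\phi\xi_1$ unit length. Then $H$ is a $\Gamma$-invariant family of generalized Laplacians, translation invariant on the end. So (H1)--(H3) apply, uniformly in $\theta$. Define a density on $X$ by
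\[
k_t=\tr\bigl(\gr\,[e^{-tH}(x,x)]_{12}\bigr)\,dx\,d\theta .
\]
For small $u$, (H1) and $p>n$ allow us to write the kernel of $(1+u^2H)^{-p}$ as a Laplace transform. We obtain
\begin{equation}\label{eq:laplace}
\frac1{p!}\,\hat\tau^L_{2p}(R)=\frac1{2\,p!}\int_0^\infty t^pe^{-t}\Bigl(\frac1{tu^2}\int_X\chi_L\,k_{tu^2}\Bigr)dt .
\end{equation}

\smallskip
\emph{Step 3: the end.} On the cylinder, the odd invertible endomorphism $c(ds)$ commutes with $D^2$ and anticommutes with $dD$. It therefore commutes with $[e^{-tH}]_{12}$, and the analogue of $k_t$ vanishes. By (H3),
\[
\int_{X\setminus X_1}|k_t|\le Ce^{Ct}\int_1^\infty e^{-\ell^2/(Ct)}\,d\ell\le C't^2e^{Ct}.
\]

\smallskip
\emph{Step 4: the compact part.} We claim that $k_t/t\to2\,\AS\wedge\omega_{GV}$ uniformly on $X_1$. By (H2) it is enough to prove this at a single point $(x,\theta)$. We may also transplant the germs at $x$ of the metric, of $E$, and of the functions $z_1=\dot\phi(\cdot,\theta)$ and $z_2=\phi(\cdot,\theta)$ to a closed manifold $Z$.

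On the product fibration $Z\times\RR^2\to\RR^2$, with coordinates $y_1,y_2$ on the base, twist $E$ by the trivial line bundle with connection $d+i(y_1dz_1+y_2dz_2)$. At $y=0$,
\[
\mathbb A_t^2=tD^2+it^{1/2}\bigl(dy_1\,c(dz_1)+dy_2\,c(dz_2)\bigr).
\]
The $dy_j$ anticommute with Clifford multiplication, and the resulting sign cancels $i^2$. By Duhamel's expansion, the coefficient of $dy_1dy_2$ in $e^{-\mathbb A_t^2}$ is therefore $t^{-1}[e^{-tH}]_{12}$. In the Chern character $\exp(-i\sum dy_j\wedge dz_j)$ of the line bundle, that coefficient is $dz_1\wedge dz_2$. Bismut's theorem now gives
\[
\lim_{t\to0}\frac{k_t}t=\frac1{2\pi i}\,\AS\wedge d\dot\phi\wedge d\phi\wedge d\theta=2\,\AS\wedge\omega_{GV}
\]
in top degree, as claimed. This form vanishes on the end, where it does not involve $ds$.

\smallskip
Steps 3 and 4, together with (H1), show that
\[
\frac1t\int_X|k_t|\le Ce^{Ct},\qquad\lim_{t\to0}\frac1t\int_Xk_t=2\int_{X_0}\AS\wedge\omega_{GV}.
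\]
In \eqref{eq:laplace} let first $L\to\infty$, using Proposition \ref{prop:relative}, and then $u\to0$. Dominated convergence gives the result.
\end{proof}

\subsection{The Godbillon--Vey index formula}

\begin{theorem}[Moriyoshi--Piazza]
Let $X_0=\tM\times_\Gamma S^1$ be a foliated bundle with boundary, with leaves of dimension $2n$. Let $D$ be a $\Gamma$-equivariant family of Dirac operators, of product type near the boundary and satisfying \eqref{eq:gap}. For every $p>n$ the limit
\[
\eta_{GV}=-\frac{2p+1}{p!}\,\lim_{u\downarrow0}\int_u^\infty\sigma_{2p+1}([\dot p_t,p_t],p_t,\dots,p_t)\,dt,\qquad p_t=e_{tD^{\cyl}},
\]
exists, and
\[
\Ind_{GV}(D)=\langle\Ind(D,D^\pa),[(\tau^r_{2p},\sigma_{2p+1})]\rangle=\int_{X_0}\AS\wedge\omega_{GV}-\eta_{GV}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:relative}, the first equality is Proposition \ref{prop:relative} with $u=1$. Now let $u\downarrow0$ in the same proposition and apply Proposition \ref{prop:local}. This gives the existence of $\eta_{GV}$ and the second equality.
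\end{proof}

\begin{remark}\label{rem:sign}
In \cite{MP1}, $\eta_{GV}$ is defined without the minus sign. The integral enters the relative pairing there with a plus sign, exactly as in \eqref{eq:relative}, but its sign is reversed in the next display of that proof. The minus sign in our definition corrects this and keeps the formula in its usual shape. Equivalently, one could replace $\delta_3$ by $-\delta_3$ in the definition of $\eta_{GV}$.
\end{remark}

\begin{remark}
The numbers $\eta(t)$ and $\tau^r_{2p}(\hat e_D)$ are evaluated in \cite{MP1,MP2} by means of different Banach algebras. As in Proposition \ref{prop:pairing}, this does not affect their values. Kernels in $\Psi^{-1}$ are $O(\operatorname{dist}(x,y)^{1-2n})$ near the diagonal. On them the defining formulas are absolutely convergent integrals, with which our extensions agree by dominated convergence. The partial sums $R^{(i)}$ of \eqref{eq:series} lie in $\Psi^{-1}$. Since $\|g(T)\|\le\frac12$, they converge geometrically in every holomorphically closed Banach algebra containing $\Psi^{-1}$. This determines $\eta(t)$, because $[\dot p_t,p_t]$ is a polynomial in $\gr$ and the resolvent.

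For $\tau^r_{2p}$, note that $R^{(i)}$ has propagation $O(i)$ and is translation invariant outside $X_{Ci}$. Hence $\tau^r_{2p}(R^{(i)})=(2\tau^L_{2p}-\tau^{2L}_{2p})(R^{(i)})$ with $L=C'i$. Splitting $\chi_L$ into bump functions in the proof of Proposition \ref{prop:extend} shows that $\tau^L_{2p}$ has norm $O(L)$ on $\A$. Therefore $\tau^r_{2p}(R^{(i)})$ converges to $\lim_L\tau^L_{2p}(\hat e_D)$, the value used above.
\end{remark}

\end{document}
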